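\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Mul}{Mul}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cost}{cost}

\title{On strict minimality of field topologies}
\author{Claude}
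\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every infinite field carries continuum many metrizable field
topologies that are strictly minimal in the sense of Nachbin but are not induced
by any valuation or absolute value. This gives a negative answer to the question
whether strict minimality characterizes V-topologies. In particular $\Q$ has
minimal ring topologies other than the real and the $p$-adic ones, every infinite
algebraic extension of a finite field has a minimal ring topology, and $\Z$ has
minimal ring topologies that are not precompact. The proof uses quantifier
elimination to let ordinary elements of the field stand in for incomparable
infinitesimals.
\end{abstract}

\maketitle

\section{Introduction}

A basic task in the theory of topological fields is to recognize the topologies
that come from valuations. The classical solution is found in~\cite{KD,Fl}; see
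also~\cite[Appendix~B]{EP}:

\begin{thm}[Kowalsky, D\"urbaum, Fleischer]
A nondiscrete Hausdorff field topology is induced by an absolute value or a Krull
valuation if and only if it is a \emph{V-topology}; that is, for every
neighborhood $U$ of $0$ there is a neighborhood $V$ of $0$ such that $xy\in V$
implies $x\in U$ or $y\in U$.
\end{thm}

V-topologies are also called locally retrobounded. Nachbin~\cite{Na} isolated the
property of these topologies on which the theory of topological vector spaces
rests. A Hausdorff ring topology $\tau$ on a field $K$ is \emph{strictly minimal},
or \emph{straight}, if it is the only Hausdorff topology that makes $K$ a
topological vector space over $(K,\tau)$. Such a topology is \emph{minimal}: no
Hausdorff ring topology is strictly coarser.

\begin{thm}[Nachbin]\label{nachbin}
Every V-topology is strictly minimal. Over a complete strictly minimal field,
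every finite-dimensional vector space has exactly one Hausdorff vector topology.
\end{thm}

Is every strictly minimal topology a V-topology? This question arises
from~\cite{Na} and is recorded as open in~\cite{Wa} and, more recently,
in~\cite{MS}. As far as we know, no minimal ring topology on an infinite field has
been found apart from the V-topologies. There is no shortage of field topologies:
the inductive method of Kiltinen~\cite{Ki} and Podewski~\cite{Po} produces them on
every countably infinite field, and Johnson~\cite{Jo} has refined it to obtain
generalized t-henselian topologies on countable large fields. But these
constructions give no control over coarser topologies. Zorn's Lemma does not help
either, since a descending chain of Hausdorff topologies need not have a Hausdorff
lower bound.

In Section~\ref{section:probability} we shall answer the question in the negative
by a short example, namely convergence in probability for a random valuation of
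infinite rank on $\Q(t_0,t_1,\ldots)$. In Section~\ref{section:general} we shall
prove the main theorem: \emph{every} infinite field has continuum many metrizable
strictly minimal topologies that are not V-topologies. This includes $\Q$, whose
nontrivial valuations have rank~1, and the algebraic closure of a finite field,
which has no nontrivial valuation.

The passage from the example to the theorem rests on an idea that we take from
Yin's work~\cite{Yi} on converse quantifier elimination. Yin uses quantifier
elimination (QE) to show that a formula satisfied by two incomparable
infinitesimals is also satisfied by comparable ones. The type of an incomparable
pair can then be omitted, which leads to a valuation of rank~1. (The Omitting
Types Theorem had been used to the same end by Dickmann~\cite{Di}.) Our example
needs an infinite chain of incomparable infinitesimals. We use QE to replace them,
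one at a time, by elements of the given field that pass for transcendental as far
as a prescribed finite set of formulas can tell. In contrast with~\cite{Yi}, no
valuation can survive this process in general. So we do the omitting by hand and
keep only finite fragments of places. The substitute for probability is modelled
on the submeasures of Roberts~\cite{Ro} and Talagrand~\cite{Ta}.

Finally, Section~\ref{section:completions} treats completions and integral
domains.

\section{Preliminaries}\label{section:prelim}

From now on ring topologies are Hausdorff and field topologies are, in addition,
nondiscrete. A neighborhood is a neighborhood of $0$. We let $0\in\N$. A general
reference for topological fields is~\cite{Wa}. We shall use the following standard
description of field topologies.

\begin{fact}\label{base}
Let $\mathcal U$ be a countable chain of subsets of a field $K$. Suppose that each
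member contains $0$ and a nonzero element, and that some member does not contain
$1$. Suppose also that for all $U\in\mathcal U$ and $c\in K$ there is a
$V\in\mathcal U$ such that $U$ contains
\[
V-V,\qquad VV,\qquad cV,\qquad \{x/(1+x): x\in V,\ x\neq-1\}.
\]
Then $\mathcal U$ is a base of neighborhoods for a metrizable field topology.
\end{fact}

A set $B\sub K$ is \emph{bounded} if for every neighborhood $U$ there is a
neighborhood $V$ with $VB\sub U$. Finite sets are bounded, and so are finite
unions and finite products of bounded sets.

\begin{defn}
Let $U$ be a neighborhood. A set $Z\sub K$ is \emph{$U$-unbounded} if
$cZ\not\sub U$ for every $c\in K^\times$.
\end{defn}

\begin{lem}\label{criterion}
Let $\tau$ be a field topology on $K$. Suppose that for all $U,V$ in some base of
neighborhoods there are a $k\geq 1$ and a bounded set $B$ such that every
$U$-unbounded set $Z$ satisfies
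\begin{equation}\label{generate}
1\in V+\underbrace{BZ+\cdots+BZ}_{k}.
\end{equation}
Then $\tau$ is strictly minimal.
\end{lem}

\begin{proof}
Let $\sigma$ be a Hausdorff vector topology on $K$ over $(K,\tau)$. Since
$x\mapsto x\cdot1$ is continuous, $\sigma\sub\tau$. Suppose for contradiction that
some basic $\tau$-neighborhood $U$ is not a $\sigma$-neighborhood. Multiplication
by a nonzero scalar is a $\sigma$-homeomorphism, so every $\sigma$-neighborhood is
$U$-unbounded.

Choose a $\sigma$-neighborhood $W$ with $1\notin W+W$ and a basic
$\tau$-neighborhood $V\sub W$. Let $k,B$ be given by the hypothesis. Choose a
$\sigma$-neighborhood $W'$ whose $k$-fold sum lies in $W$, and then a
$\tau$-neighborhood $V'$ and a $\sigma$-neighborhood $W''$ with $V'W''\sub W'$. As
$B$ is bounded and $\tau$ is nondiscrete, $cB\sub V'$ for some $c\neq0$. The set
$Z=cW''$ is $U$-unbounded and $BZ\sub W'$. So~(\ref{generate}) gives $1\in W+W$,
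contradiction.
\end{proof}

Both of our constructions proceed in three steps.

\begin{itemize}
\item \textbf{Step 1}. Find elements $t_0,t_1,\ldots$ that can be specialized in
descending order of their subscripts, with a free choice between the values $0$
and $1$ infinitely often. We refer to the subscript as the \emph{depth}.

\item \textbf{Step 2}. Decide which sets of specializations are negligible. The
whole set must not be negligible. On the other hand, given many non-negligible
events that concern disjoint intervals of depths, it must be negligible that all
of them fail.

\item \textbf{Step 3}. Call an element small if, outside a negligible set, it is
specialized to $0$ at a large depth. Then $t_l(t_l-1)$ can be small while neither
factor is, so the topology is not a V-topology. An unbounded set contains elements
$z_1,\ldots,z_k$ that go to $\infty$ on events as in Step~2. Almost always one of
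these events occurs, and this yields~(\ref{generate}).
\end{itemize}

To handle the value $\infty$ we write points of the projective line over a field
as $x=(x_1:x_0)$, with $\infty=(1:0)$, and define two ternary relations:
\begin{align*}
\Add(x,y,z)&\iff (x_1y_0+x_0y_1)z_0=x_0y_0z_1,\\
\Mul(x,y,z)&\iff x_1y_1z_0=x_0y_0z_1.
\end{align*}
Every place, extended by $\infty\mapsto\infty$, preserves them. If $\Add(x,y,z)$
holds and two of the arguments are finite, then all three are finite and $x+y=z$.
If $\Mul(x,y,z)$ holds, then $z=xy$ when $x,y$ are finite, $x=z$ when $y=1$, and
$x=1/y$ when $z=1$. Here $1/0=\infty$ and $1/\infty=0$.

\section{Minimality and convergence in probability}\label{section:probability}

Throughout this section let $K=\Q(t_0,t_1,\ldots)$, where the $t_l$ are
indeterminates. Put $K_l=\Q(t_h:h<l)$ and $c_l=t_l(t_l-1)$.

Let $\omega\in\{0,1\}^{\N}$ be a sequence of independent fair coin tosses. Let
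$p_l:K_{l+1}\to K_l\cup\{\infty\}$ be the place over $K_l$ with
$p_l(t_l)=\omega_l$. Let $\pi_l:K\to K_l\cup\{\infty\}$ be the place that agrees
with $p_l\circ\cdots\circ p_{N-1}$ on $K_N$ for all $N>l$. For $x\in K_N$ the value
$\pi_l(x)$ depends only on the $\omega_h$ with $l\leq h<N$. If this value is $0$,
$1$, or $\infty$, then $\pi_{l'}(x)=\pi_l(x)$ for all $l'\leq l$. Put
\[
U_l=\{x\in K:\Pr[\pi_l(x)\neq0]<2^{-l}\}.
\]
We shall prove:

\begin{thm}\label{example}
The sets $U_l$ form a base of neighborhoods for a strictly minimal field topology
on $K$ that is not a V-topology.
\end{thm}

\begin{proof}
The sets $U_{l+1}$, $U_{l+1}-U_{l+1}$, and $U_{l+1}U_{l+1}$ lie in $U_l$ by the
union bound. If $x\in U_l$ and $c\in K_l$ then $cx$ and $x/(1+x)$ lie in $U_l$.
Also $0,c_l\in U_l$ and $1\notin U_0$. So Fact~\ref{base} applies. For $l\geq1$
neither $t_l$ nor $t_l-1$ lies in $U_1$, while their product lies in $U_l$. Hence
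the topology is not a V-topology.

We check the hypothesis of Lemma~\ref{criterion} for $U=U_n$ and $V=U_m$. Let $B$
be the set of $x$ such that $\pi_l(x)$ is finite for all $l$ and all $\omega$. It
is bounded, since $BU_l\sub U_l$. Choose $k\geq 1$ with $(1-2^{-n})^k<2^{-m}$. Given a
$U_n$-unbounded set $Z$, choose successively
\[
\max(m,n)\leq b_1<N_1\leq b_2<N_2\leq\cdots\leq b_k<N_k
\]
and $z_j\in Z\cap K_{N_j}$ with $c_{b_j}z_j\notin U_n$. Then
$\pi_{b_j}(c_{b_j}z_j)\neq0$ with probability at least $2^{-n}$. Since
$\pi_{b_j}(c_{b_j})=0$, the event $\pi_{b_j}(z_j)=\infty$ has probability at least
$2^{-n}$. These $k$ events are independent. So, with probability greater than
$1-2^{-m}$, we have $\pi_m(z_j)=\infty$ for some $j$.

Let $u=1/(1+z_1^2+\cdots+z_k^2)$. The residue field of each $\pi_l$ is formally
real, so the corresponding valuation $v$ satisfies
\[
v(u)=-2\min(0,v(z_1),\ldots,v(z_k)).
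\]
Hence $uz_j\in B$ for all $j$, and $u\in U_m$. Now $1=u+\sum_j(uz_j)z_j$, which
is~(\ref{generate}).
\end{proof}

\section{Minimality without valuations}\label{section:general}

Throughout this section let $K$ be an arbitrary infinite field. We shall prove:

\begin{thm}\label{main}
There are at least $2^{\aleph_0}$ metrizable field topologies on $K$ that are
strictly minimal and are not V-topologies.
\end{thm}

Fix an algebraically closed field $\Omega$ of infinite transcendence degree over
$K$, and let $\PP=\Omega\cup\{\infty\}$. When we adjoin elements of $\PP$ to $K$,
any occurrence of $\infty$ is ignored.

\subsection{Step 1: Omitting the infinitesimals}

QE for algebraically closed fields has two well-known consequences. First, the
quantifier $\exists^\infty$, ``there are infinitely many'', is first-order in
$\Omega$. Second, a subset of $\PP$ that is definable over a subfield $L$ is finite
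or cofinite, and in the finite case it contains no element transcendental over $L$.
In particular, if $L$ is finitely generated over $K$, then such a set is infinite
if and only if it contains an element transcendental over $L$.

\begin{defn}
Let $F\sub K$. An \emph{$l$-formula over $F$} is a formula
\begin{equation}\label{formula}
\psi(Y)=\mathsf Q_1Y_1\cdots\mathsf Q_rY_r\;\theta(Y,Y_1,\ldots,Y_r),
\end{equation}
where $r\leq2^l$, the variables range over $\PP$, each $\mathsf Q_j$ is $\exists$
or $\exists^\infty$, and $\theta$ is a conjunction of instances of $\Add$, $\Mul$,
and equality whose arguments are variables or elements of $F\cup\{\infty\}$.
\end{defn}

By the remarks above, $\psi(y)$ holds if and only if there are
$y_1,\ldots,y_r\in\PP$ such that $\theta(y,y_1,\ldots,y_r)$ holds and $y_j$ is
finite and transcendental over $K(y,y_1,\ldots,y_{j-1})$ whenever $\mathsf Q_j$ is
$\exists^\infty$. We call such a tuple a \emph{witness} for $\psi(y)$.

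\begin{lem}\label{omit}
There are sets $\{0,1\}\sub F_0\sub F_1\sub\cdots$ with union $K$ and elements
$t_l\in F_{l+1}\setminus F_l$ such that every $l$-formula over $F_l$ that is
satisfied by $t_l$ is also satisfied by an element transcendental over $K$. If $K$
is the fraction field of a countable domain $R$, then we may also arrange that
$t_lF_l\sub R$ for all $l$.
\end{lem}

\begin{proof}
It is enough that $t_l$ lie in no finite set defined by an $l$-formula over $F_l$.

Suppose that $K=\{x_0,x_1,\ldots\}$ is countable. Start with $F_0=\{0,1\}$. If
$F_l$ is finite then there are only finitely many $l$-formulas over $F_l$ up to
equivalence. So all but finitely many elements of $K$ can serve as $t_l$, and we
put $F_{l+1}=F_l\cup\{t_l,x_l\}$. The elements $t$ with $tF_l\sub R$ form a nonzero
ideal of $R$, which is infinite. This gives the last assertion.

Suppose that $K$ is uncountable. Choose distinct $t_0,t_1,\ldots$ in a
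transcendence base $T$ of $K$ over its prime field. Let $F_l$ be the algebraic
closure in $K$ of the subfield generated by $T\setminus\{t_h:h\geq l\}$. Then $t_l$
is transcendental over $F_l$, as desired.
\end{proof}

Fix such $F_l$ and $t_l$. For every odd $l$ fix a nonempty set $E_l\sub\{0,1\}$ and
put $c_l=t_l(t_l-1)$, which is nonzero. For odd $l$ the element $t_l$ will be
specialized into $E_l$. For even $l$ it will be made transcendental and kept so.
The even ones replace the sums of squares of Section~\ref{section:probability}.

An \emph{index} is an element of $K$ or one of the new symbols
$\xi_0,\xi_1,\ldots$. Order the indices linearly so that each $F_l$ is an initial
segment, $t_l$ is the least index outside $F_l$, and $K<\xi_0<\xi_1<\cdots$. The
indices that are \emph{free at depth $l$} are the $t_h$ with $h\geq l$ even, and
the $\xi_h$ with $h$ even.

\begin{defn}
A \emph{position at depth $l$} is a map $a$ from a finite set $I$ of indices to
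$\PP$ such that
\begin{enumerate}
\item[(P1)] $a(x)=x$ for all $x\in I\cap F_l$;
\item[(P2)] if $i\in I$ is free at depth $l$, then $a(i)$ is finite and
transcendental over $K(a(j):j\in I,\ j<i)$.
\end{enumerate}
Let $a$ be a position at depth $l+1$ with domain $I$, and $a'$ a position at depth
$l$ with domain $I'\sub I$. We say that $a'$ is obtained from $a$ by a \emph{move}
if
\begin{enumerate}
\item[(M1)] for all $i,i',i''\in I'$, each of the relations $\Add$, $\Mul$ that
holds of the triple $(a(i),a(i'),a(i''))$ also holds of $(a'(i),a'(i'),a'(i''))$;
\item[(M2)] $a'(i)=a(i)$ whenever $i\in I'$ and $a(i)\in F_l\cup\{\infty\}$;
\item[(M3)] $a'(t_l)\in E_l$ if $l$ is odd and $t_l\in I'$.
\end{enumerate}
\end{defn}

Note that a restriction of a position is a position at the same depth.

\begin{lem}\label{move}
Let $a$ be a position at depth $l+1$, and $I'$ a subset of its domain with
$|I'|\leq2^l$. Then some position $a'$ with domain $I'$ is obtained from $a$ by a
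move. If $l$ is odd and $t_l\in I'$, then $a'(t_l)$ may be any prescribed element of
$E_l$.
\end{lem}

\begin{proof}
Let $i_1<\cdots<i_r$ be the elements of $I'$ above $t_l$. Represent the index $i_j$
by the variable $Y_j$, the index $t_l$ by $Y$, and each index in $F_l$ by itself.
Let $\theta$ record all instances of $\Add$ and $\Mul$ that hold among the values
of $a$ on $I'$, together with the equations $Y_j=a(i_j)$ for those $j$ with
$a(i_j)\in F_l\cup\{\infty\}$. Form $\psi$ as in~(\ref{formula}), taking
$\mathsf Q_j$ to be $\exists^\infty$ exactly when $i_j$ is free at depth $l+1$.

By (P1) and (P2), the values $a(i_j)$ form a witness for $\psi(t_l)$. By
Lemma~\ref{omit}, $\psi(y)$ holds for some $y$ transcendental over $K$. Let
$y_1,\ldots,y_r$ be a witness for it. Let $a''$ be the map on $I'$ that fixes the
indices in $F_l$ and sends $t_l$ to $y$ and $i_j$ to $y_j$. It is a position at
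depth $l$ and satisfies (M1) and (M2). If $l$ is even we are done.

Let $l$ be odd and $\eta\in E_l$. Start with the place of $K(y)$ over $K$ that sends
$y$ to $\eta$. By Chevalley's Theorem we may extend it successively to
$\Omega$-valued places of the fields $K(y,y_1,\ldots,y_j)$. When $i_j$ is free,
$y_j$ is transcendental over the preceding field, so its image may be prescribed.
We take this image to be transcendental over the field generated by $K$ and the
images of $y_1,\ldots,y_{j-1}$. The composition of $a''$ with the resulting place
is as desired.
\end{proof}

\subsection{Step 2: Negligible sets}

A move to depth $l$ is only guaranteed for $2^l$ indices at a time, so we have no
probability space to work with. Instead we shall impose finitely many requirements
on a sequence of moves and charge a cost for each. The cost plays the role of the
probability that a requirement fails.

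A \emph{window} is a nonempty interval $[b,N)$ of natural numbers. A \emph{target}
is a triple $(z,b,N)$, where $[b,N)$ is a window and $z\in F_N$. It stands for the
event that $z$ has been sent to $\infty$ by depth $b$. Put
\[
s_m=2^{m+3},\qquad k_0=2,\qquad k_m=k_{m-1}\,s_m^{\,2^m+1}\quad(m\geq1).
\]

\begin{defn}\label{test}
The following notions are defined simultaneously.
\begin{enumerate}
\item Let $n\geq1$ and $m\geq0$. A \emph{demand of type $(n,m)$} is a set of $k_m$
targets that are $n$-attainable and have pairwise disjoint windows. The type is
part of the data. The cost of the demand is $2^{n-m}$.

\item A \emph{test} $\TT$ on a window $[b,N)$ consists of a position $a$ at depth
$N$, with domain $I$ say, a function $d:I\to[b,N)$, and a finite set $\DD$ of
demands. We call $d(i)$ the \emph{deadline} of $i$. Every target $(z,b',N')$ in a
member of $\DD$ must satisfy $[b',N')\sub[b,N)$, $z\in I$, and $d(z)\leq b'$. We put
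\[
\cost\TT=\sum_{i\in I}2^{-d(i)}+\sum_{D\in\DD}\cost D,
\qquad I_l=\{i\in I:d(i)\leq l\}.
\]

\item A \emph{run} of $\TT$ is a sequence $a=a_N,a_{N-1},\ldots,a_b$ in which, for
$l<N$, $a_l$ is a position at depth $l$ with domain $I_l$, obtained from $a_{l+1}$
by a move. It \emph{hits} a target $(z,b',N')$ if $a_{b'}(z)=\infty$. It is
\emph{successful} if it hits at least one target in each member of $\DD$.

\item A target $(z,b,N)$ is \emph{$n$-attainable} if every test on $[b,N)$ of cost
at most $2^{-n}$, in which $z$ is an index with deadline $b$, has a successful run
that hits $(z,b,N)$.
\end{enumerate}
\end{defn}

\begin{rem}
This is a recursion on the length of windows. A demand contains at least two
targets with disjoint windows. So the tests on a given window involve attainability
only for strictly shorter windows.
\end{rem}

In any run, a value $0$, $1$, or $\infty$ persists down to the deadline of its
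index, by (M2). Moreover, by (P1) and (M1), if $x,y,z\in I_l\cap F_N$ and $x+y=z$
or $xy=z$ in $K$, then the corresponding relation $\Add$ or $\Mul$ holds of
$(a_l(x),a_l(y),a_l(z))$. We shall use these two facts without comment.

\begin{prop}\label{consistent}
Every test of cost at most $1$ has a successful run. If $h$ is an odd number in its
window, $t_h\in I_h$, and $\eta\in E_h$, then the run may be chosen so that
$a_h(t_h)=\eta$.
\end{prop}

\begin{proof}
We keep the notation of Definition~\ref{test} and write $(n_D,m_D)$ for the type of
$D\in\DD$. The bound on the cost has three consequences: $|I_l|\leq2^l$ for all $l$;
$1\leq n_D\leq m_D$ for all $D$; and for each $m$ there are at most $2^m$ demands
with $m_D\leq m$.

We begin with a counting observation. Suppose that a window is partitioned into at
most $s$ subwindows, which we call pieces, and that it contains $sk$ pairwise
disjoint windows. At most $s-1$ of these meet more than one piece. Hence some piece
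contains at least $k$ of them.

Say that a subwindow $[p,q)$ of $[b,N)$ \emph{serves} a family of sets of targets if,
from every position at depth $q$ with domain $I_q$, there is a sequence of moves,
with domains $I_{q-1},\ldots,I_p$, that hits a target in each of the sets. If each
piece of a partition serves some family, then the whole window serves the union of
these families.

\smallskip
\emph{Claim.} Let $J$ be a subwindow and $\EE\sub\DD$. For $D\in\EE$ let $r_D$ be
the number of $C\in\EE$ with $m_C\leq m_D$, and let $D'\sub D$ be a set of targets
whose windows lie in $J$, with
\[
|D'|\geq k_{m_D-1}\,s_{m_D}^{\,r_D}.
\]
Then $J$ serves the family of the sets $D'$.

\smallskip
We argue by induction on $|\EE|$. If $\EE$ is empty, apply Lemma~\ref{move}
repeatedly. Otherwise choose $C\in\EE$ with $m=m_C$ least, and select $2^{m+1}$
targets from $C'$. Their windows and the remaining gaps partition $J$ into at most
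$2^{m+2}+1\leq s_m$ pieces. By the counting observation we may assign each
$D\in\EE\setminus\{C\}$ to one piece, in such a way that this piece contains the
windows of a set $D''\sub D'$ with
\[
|D''|\geq k_{m_D-1}\,s_{m_D}^{\,r_D-1}.
\]
Removing $C$ lowers every $r_D$ by one. So, by the inductive hypothesis, each piece
serves the sets $D''$ assigned to it. It remains to find one piece that serves $C'$
together with these sets.

To a piece $[p,q)$ and a position at depth $q$ with domain $I_q$ we attach a test on
$[p,q)$ as follows. Restrict the position to $I_{q-1}$ and use the deadlines
$\max(d(i),p)$. For each $D$ assigned to the piece, take $k_{m_D-1}$ targets from
$D''$, fixed in advance, as a demand of type $(n_D,m_D-1)$. The cost of this test
does not depend on the position.

The costs of the tests on all the pieces add up to at most $2$. Indeed, each demand
is used at most once, at twice its original cost. An index $i$ receives distinct
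deadlines in distinct pieces, all at least $d(i)$, so it contributes at most
$2\cdot2^{-d(i)}$. Therefore one of the $2^{m+1}$ selected targets $(z,p,q)$ has a
window on which the test costs at most $2^{-m}\leq2^{-n_C}$. In this test $z$ has
deadline $p$. As the target is $n_C$-attainable, for every initial position there is
a successful run that hits it. This proves the claim.

\smallskip
The first assertion of the proposition is the claim for $J=[b,N)$, $\EE=\DD$, and
$D'=D$. For the second, partition $[b,N)$ into the nonempty sets among $[b,h)$,
$\{h\}$, and $[h+1,N)$. For each $D\in\DD$, with $m=m_D$, one of these pieces
contains the windows of at least $k_{m-1}s_m^{2^m}$ targets of $D$. This number is
at least $2$, so the piece is not $\{h\}$. Now apply the claim to the outer pieces
and Lemma~\ref{move} to the middle one.
\end{proof}

Next we show that tests can be combined. The symbols $\xi_h$ were introduced for
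this purpose.

\begin{lem}\label{combine}
Let $\TT_1,\ldots,\TT_p$ be tests on windows $[b_j,N_j)$, where $p\geq0$. Let
$S\sub K$ be finite and $e\in\N$. Then there is a test $\TT$ on a window $[0,N)$
with $N>e$ such that
\[
\cost\TT\leq\sum_j\cost\TT_j+|S|\,2^{-e}
\]
and the following hold.
\begin{enumerate}
\item $S\sub F_N$, and each element of $S$ is an index of $\TT$ with deadline at
most $e$.
\item Each index $x\in F_{N_j}$ of $\TT_j$ is an index of $\TT$, with the same or a
smaller deadline.
\item For every successful run $(a_l)$ of $\TT$ and every $j$ there is a successful
run $(a'_l)$ of $\TT_j$ such that $a_l(x)$ and $a'_l(x)$ are conjugate under
$\Aut(\Omega/K)$ whenever $x\in F_{N_j}$, $l<N_j$, and $a'_l(x)$ is defined.
\end{enumerate}
\end{lem}

\begin{proof}
The indices of $\TT_j$ outside $F_{N_j}$ affect its runs only through their order,
their initial values, their deadlines, and whether they are free at depth $N_j$. So
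we may rename them by symbols $\xi_h$, preserving these data. We do this so that the
symbols used for $\TT_j$ precede those used for $\TT_{j'}$ when $j<j'$. Next,
$\Aut(\Omega/K)$ acts on tests and on their successful runs. After applying an
automorphism to each $\TT_j$, we may assume that the fields generated over $K$ by the
initial values of the several tests are algebraically independent over $K$.

Choose $N>e$ with $N\geq N_j$ for all $j$ and $S\sub F_N$. The union of the initial
positions and the identity map of $S$ is now a position at depth $N$. Give each
index the least of its deadlines in the tests $\TT_j$, counting $e$ as a deadline
for the elements of $S$. Take all the demands of all the $\TT_j$. This defines
$\TT$. The bound on the cost is clear, as are (1) and (2).

Given a successful run $(a_l)$ of $\TT$, for $b_j\leq l<N_j$ restrict $a_l$ to those
indices of $\TT_j$ whose deadline in $\TT_j$ is at most $l$. Consecutive restrictions
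are related by moves. The one at depth $N_j-1$ is obtained by a move from the initial
position of $\TT_j$. Indeed, all indices of $\TT_j$ lie in the domain of $a_l$ for
$l\geq N_j-1$, and $F_{N_j-1}\sub F_l$ for these $l$, so (M1) and (M2) pass through
the intermediate moves. Thus we have a successful run of $\TT_j$. Undoing the
automorphism and the renaming gives~(3).
\end{proof}

\subsection{Step 3: The topology}

\begin{defn}
A test on $[b,N)$ \emph{annihilates} $x\in K$ if $x\in I\cap F_N$ and
$a_{d(x)}(x)=0$ in every successful run. Let $\norm{x}\in[0,\infty]$ be the infimum
of the costs of the tests that annihilate $x$. For rational $\eps>0$ put
\[
U_\eps=\{x\in K:\norm{x}<\eps\}.
\]
\end{defn}

In the situation of Lemma~\ref{combine}, suppose that $\TT_j$ annihilates an element
$x\in S$ whose deadline in $\TT_j$ is at least $e$. Then $a_e(x)=0$ in every
successful run of $\TT$. Conversely, if $w\in S$ and $a_e(w)=0$ in every successful
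run of $\TT$, then $\norm{w}\leq\cost\TT$.

\begin{lem}\label{topology}
The sets $U_\eps$ form a base of neighborhoods for a metrizable field topology
$\tau$ on $K$. For odd $l$ we have $\norm{c_l}\leq4\cdot2^{-l}$.
\end{lem}

\begin{proof}
Let $x,y\in U_\eps$. Choose tests of cost less than $\eps$ that annihilate them, and
let $e$ be the smaller of the deadlines of $x$ and $y$ in these tests. Then
$2^{-e}<\eps$. Lemma~\ref{combine} with $S=\{x,y,x-y,xy\}$ gives
$x-y,\,xy\in U_{6\eps}$.

Now use only the test for $x$, and let $e$ be the deadline of $x$. If $x\neq-1$, the
set $S=\{1,x,1+x,x/(1+x)\}$ gives $x/(1+x)\in U_{5\eps}$. If $c\in F_l$ and
$\eps\leq2^{-l}$, then $e>l$. So with $S=\{c,x,cx\}$ we have $a_e(c)=c$, and hence
$cx\in U_{4\eps}$.

Next use Lemma~\ref{combine} with $p=0$. Taking $S=\{0\}$ and $e$ large shows that
$\norm{0}=0$. For odd $l$ take $S=\{1,t_l,t_l-1,c_l\}$ and $e=l$. By (M3) we have
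$a_l(c_l)=0$ in every run, so $\norm{c_l}\leq4\cdot2^{-l}$.

Finally, a test of cost less than $1$ has a successful run by
Proposition~\ref{consistent}, and every position fixes $1$. So $1\notin U_1$, and
Fact~\ref{base} applies.
\end{proof}

\begin{lem}\label{choices}
Let $l$ be odd and $\eta\in\{0,1\}$. If $E_l=\{\eta\}$ then
$\norm{t_l-\eta}\leq3\cdot2^{-l}$. If $E_l=\{0,1\}$ then $\norm{t_l-\eta}\geq1/4$.
\end{lem}

\begin{proof}
Let $S=\{t_l-\eta,\eta,t_l\}$. The first assertion follows from (M3) and
Lemma~\ref{combine} with $p=0$ and $e=l$.

For the second, suppose for contradiction that a test of cost less than $1/4$
annihilates $t_l-\eta$, with deadline $e$. Lemma~\ref{combine} gives a test of cost
less than $1$ in all of whose successful runs $a_e(t_l)=\eta$. By
Proposition~\ref{consistent} such runs exist. If $e>l$ then
$a_e(t_l)=t_l\neq\eta$, contradiction. If $e\leq l$ then the same proposition gives
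a successful run with $a_l(t_l)=1-\eta$. In that run $a_e(t_l)=1-\eta$,
contradiction again.
\end{proof}

The next lemma is a form of Kronecker's device of adjoining an indeterminate.

\begin{lem}\label{kronecker}
Let $h$ be even and $z\in F_h$. Put $r=1/(t_h-z)$ and $q=t_hr=1+rz$.
\begin{enumerate}
\item Consider a run of a test on $[b,N)$ and a depth $l$ such that $I_l\cap F_N$
contains $1,z,t_h,t_h-z,r,q$. Then $a_l(r)$ and $a_l(q)$ are finite. If
$a_l(z)=\infty$ then $a_l(q)=0$.
\item The set $B_0$ of all these elements $r$ and $q$, as $h$ and $z$ vary, is
bounded.
\end{enumerate}
\end{lem}

\begin{proof}
The value $a_l(t_h)$ is finite and different from $a_l(z)$. This follows from (P1) if
$l>h$, and from (P2) if $l\leq h$, since $z$ precedes $t_h$ in the order of the
indices. So $a_l(t_h-z)\neq0$, and $a_l(t_h-z)=\infty$ if $a_l(z)=\infty$. Now
$a_l(r)=1/a_l(t_h-z)$ and $a_l(q)=a_l(t_h)a_l(r)$, which gives~(1).

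For~(2), let $x\in U_\eps$ and $w\in\{r,q\}$. Take a test of cost less than $\eps$
that annihilates $x$, with deadline $e$. Apply Lemma~\ref{combine} to it, with $S$
consisting of $x$, $wx$, and the six elements listed in~(1). As $a_e(w)$ is finite,
we get $wx\in U_{9\eps}$. Thus $B_0U_\eps\sub U_{9\eps}$.
\end{proof}

\begin{lem}\label{attainable}
Suppose that $n\geq1$ and $7\cdot2^{-n}<\eps$. Let $(z,b,N)$ be a target such that
$b\geq n$ is odd and $c_bz\notin U_\eps$. Then $(z,b,N)$ is $n$-attainable.
\end{lem}

\begin{proof}
Otherwise there is a test on $[b,N)$ of cost at most $2^{-n}$ in which $z$ has
deadline $b$ and $a_b(z)$ is finite in every successful run. Apply
Lemma~\ref{combine} to it with $e=b$ and
\[
S=\{1,t_b,t_b-1,c_b,z,c_bz\}.
\]
In every successful run of the new test, $a_b(z)$ is finite and $a_b(c_b)=0$. So
$a_b(c_bz)=0$. Hence $\norm{c_bz}\leq2^{-n}+6\cdot2^{-b}<\eps$, contradiction.
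\end{proof}

\begin{prop}\label{straight}
The topology $\tau$ is strictly minimal.
\end{prop}

\begin{proof}
We check the hypothesis of Lemma~\ref{criterion} for $U=U_\eps$ and $V=U_\delta$.
Choose $n\geq1$ with $7\cdot2^{-n}<\eps$, and then $m\geq n$ with
$3\cdot2^{n-m}<\delta$. Let $k=k_m$. Let $B$ be the set of negatives of products of
at most $k$ elements of $B_0$. It is bounded by Lemma~\ref{kronecker}.

Let $Z$ be $U_\eps$-unbounded. Choose an odd $b_1$ with
$(6k+1)2^{-b_1}\leq2^{-m}$, so that $b_1>m$. For $j=1,\ldots,k$ in turn, choose
$z_j\in Z$ with $c_{b_j}z_j\notin U_\eps$, choose an even $N_j>b_j$ with
$z_j\in F_{N_j}$, and put $b_{j+1}=N_j+1$. By Lemma~\ref{attainable} the targets
$(z_j,b_j,N_j)$ form a demand $D$ of type $(n,m)$. Put
\[
r_j=\frac1{t_{N_j}-z_j},\qquad q_j=1+r_jz_j,\qquad u_0=1,\qquad u_j=u_{j-1}q_j.
\]

Let $I$ consist of $1$ and the elements $z_j,t_{N_j},t_{N_j}-z_j,r_j,q_j,u_j$ for
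$1\leq j\leq k$. Choose $N\geq N_k$ with $I\sub F_N$. Consider the test on $[0,N)$
whose position is the identity map of $I$ and whose only demand is $D$. The deadline
of $u_k$ is $m$, and all other deadlines are $b_1$. Its cost is at most
\[
2^{n-m}+2^{-m}+(6k+1)2^{-b_1}<\delta.
\]
In a successful run we have $a_{b_j}(z_j)=\infty$ for some $j$, and hence
$a_{b_1}(z_j)=\infty$. By Lemma~\ref{kronecker} all the $a_{b_1}(q_i)$ are finite and
$a_{b_1}(q_j)=0$. So $a_{b_1}(u_k)=0$, and then $a_m(u_k)=0$. This shows that
$u_k\in U_\delta$. Finally
\[
1=u_k+\sum_{j=1}^k(-u_{j-1}r_j)\,z_j,
\]
and the coefficients lie in $B$. This is~(\ref{generate}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $l\equiv1\pmod4$ let $E_l=\{0,1\}$. For $l\equiv3\pmod4$ let $E_l=\{\eta_l\}$,
where $\eta_l\in\{0,1\}$ is arbitrary. The resulting topology $\tau$ is a metrizable
strictly minimal field topology by Lemma~\ref{topology} and
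Proposition~\ref{straight}. For $l\equiv1\pmod4$, neither $t_l$ nor $t_l-1$ lies in
$U_{1/4}$, by Lemma~\ref{choices}, while their product $c_l$ tends to $0$. So $\tau$
is not a V-topology.

By Lemma~\ref{choices}, $t_l-\eta_l$ tends to $0$ along $l\equiv3\pmod4$. As the
topologies are Hausdorff, two sequences $(\eta_l)$ that differ infinitely often give
different topologies. This yields $2^{\aleph_0}$ of them.
\end{proof}

\section{Completions and minimal rings}\label{section:completions}

In view of the second half of Theorem~\ref{nachbin}, one might hope that strict
minimality characterizes V-topologies at least among complete fields. It does not.
The following argument is standard, and we include it for the convenience of the
reader.

\begin{cor}\label{completion}
Let $\tau$ be one of the topologies of Theorem~\ref{main}. The completion $\hat K$ of
$(K,\tau)$ is a complete metrizable strictly minimal field whose topology is not a
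V-topology.
\end{cor}

\begin{proof}
By strict minimality, every nonzero linear map from $K$ to a Hausdorff topological
vector space over $K$ is a topological embedding. Let $a\in\hat K$ be nonzero. The
embedding $x\mapsto xa$ extends to an isomorphism of $\hat K$ onto the closure of
$Ka$. So the ideal $\hat Ka$ is closed. If it were proper, then $K\to\hat K/\hat Ka$
would be an embedding as well, and a sequence in $K$ that tends to $a$ would tend to
$0$. Hence $a$ is invertible, and $\hat K$ is a field. Inversion is continuous, as it
is in every field with a complete metrizable ring topology; see~\cite{Wa}.

Let $\sigma$ be a Hausdorff vector topology on $\hat K$ over $\hat K$. It is coarser
than the topology $\hat\tau$ of the completion, and it induces $\tau$ on the
$\sigma$-dense subgroup $K$. So the inclusion of $K$ extends to a continuous
homomorphism $(\hat K,\sigma)\to(\hat K,\hat\tau)$. This map is also continuous for
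$\hat\tau$ and fixes $K$, so it is the identity. Thus $\sigma=\hat\tau$. Finally, if
$\hat\tau$ were a V-topology then so would be $\tau$.
\end{proof}

Prodanov and Stoyanov~\cite{PS} proved that every minimal Hausdorff group topology on
an abelian group is precompact. The analogous statement for ring topologies fails
already for $\Z$.

\begin{cor}
Every countably infinite integral domain $R$ has $2^{\aleph_0}$ metrizable minimal
ring topologies whose completions are fields. None of them is precompact.
\end{cor}

\begin{proof}
Let $K$ be the fraction field of $R$. In Lemma~\ref{omit} arrange that
$t_lF_l\sub R$, and in the proof of Theorem~\ref{main} take $\eta_l=1$ for infinitely
many $l$. Along these $l$ we have $xt_l\to x$ for every $x\in K$, and $xt_l\in R$ for
large $l$. So $R$ is dense in $K$, and its completion is the field $\hat K$ of
Corollary~\ref{completion}.

Let $\sigma$ be a Hausdorff ring topology on $R$ that is coarser than $\tau|_R$. The
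identity map extends to a continuous ring homomorphism from $\hat K$ to the
completion of $(R,\sigma)$. It is injective because $\hat K$ is a field. Pulling back
along it, we obtain a Hausdorff ring topology on $K$ that is coarser than $\tau$, and
hence equal to $\tau$. Therefore $\sigma=\tau|_R$.

A compact ring is bounded, whereas $c\hat K=\hat K$ for all $c\neq0$. So $\hat K$ is
not compact. Since the $t_l$ lie in $R$, sequences $(\eta_l)$ that differ infinitely
often give different topologies on $R$.
\end{proof}

All the minimal field topologies constructed here are strictly minimal, because
Lemma~\ref{criterion} uses only linear combinations of elements of $Z$. We do not
know whether the two notions can be separated.

\begin{ques}
Is every minimal ring topology on a field strictly minimal?
\end{ques}

\end{document}
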